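\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\title{Proof of the chiral-glass ordering of the one-dimensional Heisenberg spin glass with long-range power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordering of the chirality in the one-dimensional Heisenberg spin glass with Gaussian couplings decaying as $r^{-\sigma}$ is studied by rigorous methods. We prove that the model has chiral-glass long-range order at positive temperature for every $1/2<\sigma<1$. The normalized chiral-glass order parameter has a lower bound that is independent of the system size and tends to unity as $T\to0$. At low temperature the chirality is locked to the spin: two replicas nearly coincide up to one global $O(3)$ transformation, and with high probability the sign of the chiral overlap is that of the determinant of the spin-overlap tensor. Near $\sigma=1$ the chiral-glass transition temperature is at least $c(1-\sigma)^4$. The proof rests on an estimate, valid at every temperature, for the eigenvalues of the spin correlation matrix conditioned on one replica.
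\end{abstract}

\noindent Keywords: spin glass, chiral glass, chirality, long-range interaction, long-range order

\section{Introduction}

How an isotropic Heisenberg spin glass (SG) orders has been debated for decades. Frustration favors noncoplanar spin structures, so that an ordered state may break the spin reflection as well as the proper rotations. The variable that detects the broken reflection is the chirality. Kawamura proposed that the chiral-glass (CG) order sets in above the SG order, $T_{CG}>T_{SG}$ \cite{K92}, while some large simulations in three dimensions favor a single transition \cite{Fernandez}.

A useful testing ground is the one-dimensional (1D) model with random couplings proportional to $r^{-\sigma}$, for which an SG transition was predicted when $1/2<\sigma<1$ \cite{KAS}. Viet and Kawamura simulated its Heisenberg version for sizes up to $L=4096$ \cite{VK1,VK2}. They found $T_{CG}>0$ at $\sigma=0.7$, $0.8$, $0.85$, $0.9$ and $0.95$, with $T_{CG}>T_{SG}$ for $\sigma\gtrsim0.8$. Sharma and Young studied a diluted version and found $T_{CG}=T_{SG}=0$ at $\sigma=1$ \cite{SY}. These conclusions rely on extrapolations with strong finite-size corrections. To our knowledge, the existence of a CG phase has not been proved for any $\sigma$.

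For \emph{Ising} spins there has been decisive recent progress. Franz proved SG order at low temperature for all $1/2<\sigma<1$, with $T_{SG}\ge c(1-\sigma)$ near $\sigma=1$ \cite{Franz}. As reported there, Okuyama and Ohzeki obtained zero-field order independently, in any dimension. Franz, Parisi and Ricci-Tersenghi then proved replica-symmetry breaking (RSB) \cite{FPR}. The arguments of Refs.~\cite{Franz,FPR} use the concavity of the mean log-partition function in the coupling variances. Its proof relies on the fact that a gauge transformation carries any Ising configuration into any other. Heisenberg spins lack this property, and Ising spins have no chirality.

In the present paper, we prove that the model of Ref.~\cite{VK2} has CG long-range order at low temperature throughout $1/2<\sigma<1$. We also show that the chiral overlap there is determined, up to a small error, by the spin overlap and the local chirality amplitudes.

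Several ingredients come from earlier work. Doubling a block and summing the losses goes back to Dyson \cite{Dyson}, and was applied to the SG overlap in Ref.~\cite{Franz}. Our auxiliary ensemble is defined by the Parisi recursion, as in Guerra's bound \cite{Guerra}. The log-concavity of the disorder given one sampled configuration was exploited by Aronow and Lopatto \cite{AL} and by Boursier and Mourrat \cite{BM}, and our use of the Brascamp--Lieb inequality for averages over levels follows the latter. Lemma~1(b) is an estimate of the type familiar from stochastic localization \cite{Eldan}. What we add is the quantity followed across the scales, a partial sum of eigenvalues of a conditional correlation matrix, together with a way of transferring estimates on it to the physical ensemble without concavity. We also need a proof that noncoplanarity survives as $T\to0$.

In \S2 we define the model and list the standard inequalities used. In \S3 we introduce the physical quantities and state the theorem. The eigenvalue estimate is derived in \S4. In \S5 we apply it to the spin and the chirality and draw the consequences for the phase diagram. A summary and discussion are given in \S6.

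\section{The model and the method}

Three-component unit vectors $\vec S_i$ are placed on a ring of $L\ge10$ sites. As in Ref.~\cite{VK2},
\begin{equation}
\mathcal H=-\sum_{i<j}J_{ij}\vec S_i\cdot\vec S_j,\qquad
J_{ij}=C\,\frac{g_{ij}}{r_{ij}^{\sigma}},\qquad
C^2=\frac{L}{\sum_{i<j}r_{ij}^{-2\sigma}},
\end{equation}
where $r_{ij}=(L/\pi)\sin(\pi|i-j|/L)$ and the $g_{ij}$ are independent standard Gaussians. We assume $1/2<\sigma<1$. The thermal average at $T=1/\beta$ is $\langle\cdot\rangle$, the bond average is $[\cdot]$, and $\E=[\langle\cdot\rangle]$, with as many replicas as needed. The normalized uniform measure on configurations is $dS$, and $\gamma$ is the standard Gaussian measure in any dimension.

The normalization gives $\sum_{j\ne i}[J_{ij}^2]=2$. The chord $r_{ij}$ lies between $2/\pi$ times the arc distance and the arc distance itself. Hence $\sum_{j\neq i}r_{ij}^{-2\sigma}\le(\pi^2/2)\zeta(2\sigma)\le10/(2\sigma-1)$, and
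\begin{equation}
C\ge C_\sigma:=\sqrt{(2\sigma-1)/5}.
\end{equation}
We write $H(g,S)=-\beta\mathcal H=\sum_{i<j}b_{ij}g_{ij}\vec S_i\cdot\vec S_j$ and $Z(g)=\int e^{H}dS$. A \emph{block} is a set of $\ell$ consecutive sites, $1\le\ell\le L$. For $i\ne j$ in a block,
\begin{equation}\label{K}
\ell\,b_{ij}\ge K(\ell):=\beta C_\sigma\ell^{1-\sigma}.
\end{equation}

The method uses the following standard facts.

(i) Let $\pi\propto e^{-V}$ be a probability density on a Euclidean space, with $\nabla^2V\succeq1$. The Brascamp--Lieb inequality \cite{BL} states that
\begin{equation}\label{BL}
\Var_\pi f\le\E_\pi\big\{\nabla f^{T}(\nabla^2V)^{-1}\nabla f\big\}.
\end{equation}
Every linear tilt of $\pi$ therefore has covariance $\preceq1$, so that $\ln\E_\pi e^{v\cdot(x-\E_\pi x)}\le|v|^2/2$. By the Gibbs variational inequality, any law $\rho$ then satisfies
\begin{equation}\label{T1}
|\E_\rho x-\E_\pi x|^2\le2D(\rho|\pi),
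\end{equation}
where $D$ is the relative entropy.

(ii) For a positive semidefinite matrix $A$, let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, continued by zeros, and put $\kappa_k(A)=\lambda_1+\dots+\lambda_k$. The Frobenius norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$. The following can be found in Ref.~\cite{Bhatia}. The sum $\kappa_k(A)$ is the maximum of $\tr PA$ over orthogonal projections $P$ of rank at most $k$. It is thus monotone and subadditive, and is at most $\min(\tr A,\sqrt k\|A\|)$. If $A$ has rank at most $k$, then $\lambda_{k+l}(A+A')\le\lambda_l(A')$. Also $\sum_k(\lambda_k(A)-\lambda_k(A'))^2\le\|A-A'\|^2$. We shall need the Powers--St{\o}rmer inequality $\|\sqrt A-\sqrt{A'}\|^2\le\|A-A'\|_1$ as well \cite{PS}.

(iii) If a centered Gaussian process has mean-square increments no larger than those of another, its expected maximum is no larger (Sudakov--Fernique inequality \cite{Vershynin}).

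\section{Physical quantities}

The local chirality and its spatial mean square are
\begin{equation}
\chi_i=\vec S_{i+1}\cdot(\vec S_i\times\vec S_{i-1}),\qquad X=\frac1L\sum_i\chi_i^2 ,
\end{equation}
and we put $\overline\chi^2=\E X$. For two replicas with the same bonds, the chiral overlap and the spin-overlap tensor $\hat q$ are
\begin{equation}
q_\chi=\frac1L\sum_i\chi_i^{(1)}\chi_i^{(2)},\qquad
q_{\mu\nu}=\frac1L\sum_iS^{(1)}_{i\mu}S^{(2)}_{i\nu}.
\end{equation}
The CG and SG order parameters are
\begin{equation}
q^{(2)}_{CG}=\frac{\E q_\chi^2}{\overline\chi^4},\qquad q^{(2)}_{SG}=\E\|\hat q\|^2 .
\end{equation}
They coincide with those of Ref.~\cite{VK2}, where $q_\chi$ and $\overline\chi^2$ both carry an extra factor $1/3$. The distance between two replicas modulo the global symmetry is
\begin{equation}
d^2=\min_{R\in O(3)}\frac1L\sum_i\big|\vec S_i^{(1)}-R\vec S_i^{(2)}\big|^2 .
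\end{equation}

Next, fix a block $I$ of length $\ell$. Let $a=a(S)$ be the unit vector in $\mathbb R^{3\ell}$ with components $S_{i\mu}/\sqrt\ell$, $i\in I$. For a $3\ell\times3\ell$ matrix $Y$, define the $\ell\times\ell$ matrix $(\cT Y)_{ij}=\sum_\mu Y_{i\mu,j\mu}$. The map $\cT$ preserves positivity and the trace, multiplies the rank by at most three, and satisfies $\|\cT Y\|\le\sqrt3\|Y\|$. We put
\begin{equation}
h(S)=\cT(aa^T),\qquad\text{that is,}\qquad h_{ij}=\vec S_i\cdot\vec S_j/\ell .
\end{equation}
The \emph{conditional correlation matrix} of the block is
\begin{equation}
\Gamma(S)=\E\big\{h(S^{(2)})\,\big|\,S^{(1)}=S\big\}=\int\langle h\rangle_g\,\pi_S(dg).
\end{equation}
Here $\pi_S(dg)\propto e^{H(g,S)}Z(g)^{-1}\gamma(dg)$ is the law of the bonds given one equilibrium configuration of the whole ring. The matrix $\Gamma$ is positive semidefinite, with diagonal entries $1/\ell$. If $\kappa_k(\Gamma)$ is near one for a small $k$, the first replica nearly confines the second to a subspace of low dimension.

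\begin{theorem}
Let $1/2<\sigma<1$ and $0<T\le C_\sigma$, and put
\[
\tau=\frac{(T/C_\sigma)^{1/4}}{1-\sigma}.
\]
There is a constant $c_\sigma>0$, independent of $L$ and $T$ and the same for all $3/4\le\sigma<1$, with the following properties.

\emph{(a)} For every $L\ge10$, we have $\overline\chi^2\ge c_\sigma$ and
\begin{equation}\label{mainCG}
\sqrt{q^{(2)}_{CG}}\ \ge\ 1-\frac{600\sqrt\tau}{c_\sigma}.
\end{equation}

\emph{(b)} For every $L\ge10$, we have $\E d^2\le125\sqrt\tau$, $q_{SG}^{(2)}\ge\frac13-1250\,\tau$, and
\begin{equation}\label{lock}
\E\Big|q_\chi-\sgn(\det\hat q)\,\frac{X^{(1)}+X^{(2)}}2\Big|\le600\sqrt\tau .
\end{equation}

\emph{(c)} With the probability taken over the bonds and both replicas,
\begin{equation}\label{sign}
\limsup_{L\to\infty}\ \mathrm{Prob}\Big\{q_\chi\,\sgn(\det\hat q)\le\frac{c_\sigma}4\Big\}\le\frac{2250\sqrt\tau}{c_\sigma}.
\end{equation}
\end{theorem}

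\section{Spectrum of the conditional correlation matrix}

Throughout this section the block is fixed, $K=K(\ell)$, and the temperature is arbitrary. Our aim is the following estimate.

\begin{proposition}
If $K\ge1$, then for every integer $n\ge1$,
\begin{align}
\E\{\kappa_{6n}(\Gamma)-\kappa_{3n}(\Gamma)\}&\le\frac2n+\frac{14n}{\sqrt K},\label{P1}\\
\E\tr h(h-\Gamma)&\le4\{1-\E\kappa_{3n}(\Gamma)\}+\frac4n+\frac{40n}{\sqrt K},\label{P2}
\end{align}
where $h$ and $\Gamma$ are evaluated on the same configuration.
\end{proposition}

We first build an auxiliary ensemble in which the analog of $\Gamma$ is close to a matrix of low rank. We then show that strong couplings prevent the two matrices from differing much.

\subsection{The auxiliary ensemble}

Fix an integer $M\ge1$, a number $\Lambda>0$ and a bounded measurable function $F(S)$. Put $\theta_s=s/M$. For $y\in\mathbb R^{3\ell}$ and $s=M,\dots,1$, define
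\begin{align}
U_M(g,y)&=\ln\int e^{H(g,S)+\Lambda F(S)+y\cdot a(S)}dS,\\
U_{s-1}(g,y)&=\frac1{\theta_s}\ln\int e^{\theta_sU_s(g,y+z)}\gamma(dz).\label{rec}
\end{align}
Each $U_s$ is convex in $(g,y)$ by H\"older's inequality. Its derivatives of every positive order are bounded, which justifies the differentiations and integrations by parts below.

Draw $g$ from $\gamma$ and set $y_0=0$. For $s=1,\dots,M$ in turn, draw $z_s$ with density
\[
\exp\big\{\theta_sU_s(g,y_{s-1}+z_s)-\theta_sU_{s-1}(g,y_{s-1})\big\}
\]
relative to $\gamma$, and set $y_s=y_{s-1}+z_s$. Finally draw $S$ with density $\exp\{H+\Lambda F+y_M\cdot a-U_M(g,y_M)\}$. Call the resulting law $P'$ and its expectation $\E'$. Multiplying the densities, we find that $P'$ has density
\begin{equation}\label{dens}
\exp\Big\{H(g,S)+\Lambda F(S)+y_M\cdot a(S)-\frac1M\sum_{s=0}^{M-1}U_s(g,y_s)\Big\}
\end{equation}
relative to $\gamma(dg)\prod_s\gamma(dz_s)\,dS$. Let $P$ be the physical law of $(g,S)$, extended by independent standard Gaussians $z_s$. With $\cF_s$ generated by $g,z_1,\dots,z_s$, put
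\[
m_s=\E'(a|\cF_s),\qquad\Sigma_s=\Cov'(a|\cF_s),\qquad A_s=\nabla_y^2U_s(g,y_s).
\]

\begin{lemma}
\emph{(a)} $\theta_{s+1}\Sigma_s\preceq A_s\preceq\Sigma_s$ for $0\le s<M$.

\emph{(b)} $\sum_{s<M}\E'\|A_s\|^2\le2$.

\emph{(c)} $D(P'|P)\le M+\Lambda(\E'F-\E F)$.
\end{lemma}

\begin{proof}
A hat will denote conditioning on $\cF_{s-1}$ under $P'$. Differentiating (\ref{rec}) once shows that the gradient of $U_s$ at $(g,y_s)$ is a martingale. Hence
\begin{equation}\label{grad}
\nabla_yU_s=m_s,\qquad\partial U_s/\partial g_{ij}=b_{ij}\,\E'(\vec S_i\cdot\vec S_j|\cF_s).
\end{equation}
A second differentiation and the law of total covariance give
\[
A_{s-1}=\hat\E A_s+\theta_s\widehat\Cov(m_s),\qquad
\Sigma_{s-1}=\hat\E\Sigma_s+\widehat\Cov(m_s).
\]
Since $A_M=\Sigma_M$, part (a) follows by backward induction.

Gaussian integration by parts gives $\hat\E(z_sf)=\hat\E(\nabla f+\theta_sm_sf)$ for functions $f$ of $z_s$. Taking for $f$ the constant $1$, then the components of $m_s$ and of $z_s$, we get
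\begin{equation}\label{ibp}
\hat\E z_s=\theta_sm_{s-1},\quad
\widehat\Cov(z_s,m_s)=A_{s-1},\quad
\widehat\Cov(z_s)=1+\theta_sA_{s-1}\preceq2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\|A_{s-1}\|^2=\hat\E\big\{(z_s-\hat\E z_s)^TA_{s-1}(m_s-m_{s-1})\big\}
\le\sqrt2\,\|A_{s-1}\|\big(\hat\E|m_s-m_{s-1}|^2\big)^{1/2}.
\]
Thus $\|A_{s-1}\|^2\le2\hat\E|m_s-m_{s-1}|^2$. Summing over $s$ and using $|m_M|\le1$ gives (b).

For (c), note that $\langle a\rangle=0$ by spin inversion. Jensen's inequality gives $U_M\ge\ln Z+\Lambda\langle F\rangle$ for all $y$, and (\ref{rec}) passes this bound to every $U_s$. The law of $g$ is $\gamma$ under both $P$ and $P'$. Hence (\ref{dens}) gives
\[
D(P'|P)\le\Lambda(\E'F-\E F)+\sum_{s=1}^M\E'(z_s\cdot a).
\]
By (\ref{ibp}) and (a),
\[
\E'(z_s\cdot a)=\E'(z_s\cdot m_s)=\E'\big(\tr A_{s-1}+\theta_s|m_{s-1}|^2\big)
\le\E'\big(\tr\Sigma_{s-1}+|m_{s-1}|^2\big)=1.\qedhere
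\]
\end{proof}

The analog of $\Gamma$ in this ensemble is
\begin{equation}\label{Gp}
\Gamma'(S)=\frac1M\sum_{s<M}\E'(h_s|S),\qquad h_s=\E'(h|\cF_s)=\cT(m_sm_s^T+\Sigma_s).
\end{equation}
We also put $\bar A(S)=M^{-1}\sum_{s<M}\E'(A_s|S)$. Lemma~1(b) and Jensen's inequality give
\begin{equation}\label{Abar}
\E'\|\bar A\|\le\sqrt{2/M}.
\end{equation}

\begin{lemma}
Let $M$ be a multiple of $n$. Then $\Gamma'(S)=\cT(Y_1+Y_2+Y_3)$, with positive semidefinite matrices $Y_i(S)$ such that
\[
\operatorname{rank}Y_1\le n,\qquad\E'\tr Y_2\le2/n,\qquad Y_3\preceq2n\bar A .
\]
\end{lemma}

\begin{proof}
Divide $\{0,\dots,M-1\}$ into $n$ consecutive groups $G_1,\dots,G_n$ of equal size. Let $\bar m_k$ be the average of $m_s$ over $G_k$, and put $u_k=\E'(\bar m_k|S)$. The decomposition holds with
\begin{align*}
Y_1&=\frac1n\sum_{k\ge2}u_ku_k^T,\\
Y_2&=\frac1M\sum_{s\in G_1}\E'(m_sm_s^T+\Sigma_s|S)
+\frac1M\sum_{k\ge2}\sum_{s\in G_k}\E'\big\{(m_s-\bar m_k)(m_s-\bar m_k)^T\big|S\big\},\\
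Y_3&=\frac1n\sum_{k\ge2}\Cov'(\bar m_k|S)+\frac1M\sum_{k\ge2}\sum_{s\in G_k}\E'(\Sigma_s|S).
\end{align*}
The first term of $Y_2$ has trace $1/n$. In the second term, replacing $\bar m_k$ by the first $m_s$ of the group can only increase the trace. By the martingale property, group $k$ then contributes to the mean trace at most $1/n$ times the increase of $\E'|m_s|^2$ across that group. These increases sum to at most one.

For $s\notin G_1$ we have $\theta_{s+1}\ge1/n$. By Lemma~1(a), the second term of $Y_3$ is therefore $\preceq n\bar A$.

For the first term of $Y_3$, condition on $S$. By (\ref{dens}), the vector $\omega=(g,z_1,\dots,z_M)$ has a density $\propto e^{-V}$ with
\[
\nabla^2V\succeq1+\nabla^2W_k,\qquad W_k(\omega)=\frac1M\sum_{s\in G_k}U_s(g,y_s).
\]
Given $v\in\mathbb R^{3\ell}$, let $\xi$ be the direction in $\omega$-space that shifts $z_1$ by $v$. It shifts every $y_s$ with $s\ge1$ by $v$. For $k\ge2$, therefore, $\partial_\xi W_k=v\cdot\bar m_k/n$, and the gradient of this function is $(\nabla^2W_k)\xi$. Inequality (\ref{BL}) yields
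\[
\frac1{n^2}\Var'(v\cdot\bar m_k|S)\le\E'\big(\xi^T\nabla^2W_k\,\xi\,\big|S\big)
=\frac1M\sum_{s\in G_k}\E'(v^TA_sv|S).
\]
Multiplying by $n$ and summing over $k$, we see that the first term of $Y_3$ is also $\preceq n\bar A$.
\end{proof}

\subsection{Return to the physical ensemble}

The auxiliary field might select configurations that are rare in the physical ensemble. The term $\Lambda F$ is there to prevent this from spoiling the estimate.

\begin{lemma}
Let $\Phi(S,\Gamma)$ be a continuous function that is $B$-Lipschitz in its positive semidefinite matrix argument, in the Frobenius norm. Define the auxiliary ensemble with $F(S)=\Phi(S,\Gamma(S))$ and $\Lambda=K\sqrt M/B$. Then
\begin{equation}
\E\,\Phi(S,\Gamma(S))\le\E'\Phi(S,\Gamma'(S))+\frac{2B\sqrt M}{K}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate by parts in $g_{ij}$ at fixed $S$, for $i<j$ in the block. For $P'$ we use (\ref{dens}) and (\ref{grad}). The results are
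\[
\E(g_{ij}|S)=\ell b_{ij}(h-\Gamma)_{ij},\qquad
\E'(g_{ij}|S)=\ell b_{ij}(h-\Gamma')_{ij}.
\]
The diagonals of $\Gamma$ and $\Gamma'$ agree. Hence, by (\ref{K}),
\[
K^2\|\Gamma(S)-\Gamma'(S)\|^2\le2\,|\E'(g|S)-\E(g|S)|^2 .
\]
Since $\ln Z$ is convex, (\ref{T1}) applies to $\pi_S$. The right side is therefore at most $4D(P'(dg|S)\,|\,\pi_S)$. By the chain rule, the $P'$-average of this conditional entropy is at most $D:=D(P'|P)$. Thus $\E'\|\Gamma-\Gamma'\|\le2\sqrt D/K$. Lemma~1(c) now gives
\[
\E F\le\E'F+\frac{M-D}\Lambda
\le\E'\Phi(S,\Gamma')+\frac{2B\sqrt D}K-\frac D\Lambda+\frac M\Lambda
\le\E'\Phi(S,\Gamma')+\frac{B^2\Lambda}{K^2}+\frac M\Lambda .
\]
Inserting the value of $\Lambda$ completes the proof.
\end{proof}

\subsection{Proof of the Proposition}

Take $M=n\lceil K\rceil$, so that $nK\le M\le2nK$.

For (\ref{P1}), let $\Phi=\kappa_{6n}-\kappa_{3n}$, for which $B=\sqrt{3n}$ by \S2(ii). The matrix $\cT Y_1$ has rank at most $3n$, so Lemma~2 gives
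\[
\Phi(\Gamma')\le\kappa_{3n}\big(\cT(Y_2+Y_3)\big)\le\tr Y_2+\sqrt{3n}\cdot\sqrt3\cdot2n\|\bar A\|.
\]
By (\ref{Abar}), $\E'\Phi(\Gamma')\le2/n+6\sqrt2\,n/\sqrt K$. Lemma~3 adds at most $2\sqrt6\,n/\sqrt K$, and $6\sqrt2+2\sqrt6<14$.

For (\ref{P2}), let $\Phi(S,\Gamma)=\tr h(h-\Gamma)+4\kappa_{3n}(\Gamma)$. We may take $B=8\sqrt n\ge1+4\sqrt{3n}$. Put $p=M^{-1}\sum_{s<M}\E'|m_s|^2$. Regarding $a$ and $m_s$ as $\ell\times3$ matrices of norm at most one, we see that $\|h-\cT(m_sm_s^T)\|\le2|a-m_s|$. The conditional mean $h_s$ is the best $\cF_s$-measurable approximation to $h$ in mean square. Hence
\[
\E'\tr h(h-\Gamma')=\frac1M\sum_{s<M}\E'\|h-h_s\|^2\le\frac4M\sum_{s<M}\E'|a-m_s|^2=4(1-p).
\]
To bound $\kappa_{3n}(\Gamma')$, use (\ref{Gp}). We estimate the terms $m_sm_s^T$, and the terms $\Sigma_s$ with $s\in G_1$, by their traces. For the remaining terms we use $\Sigma_s\preceq nA_s$. This gives
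\[
\E'\kappa_{3n}(\Gamma')\le p+\frac1n+3n^{3/2}\,\E'\|\bar A\|\le p+\frac1n+\frac{3\sqrt2\,n}{\sqrt K}.
\]
The unknown $p$ cancels, leaving $\E'\Phi(S,\Gamma')\le4+4/n+12\sqrt2\,n/\sqrt K$. Lemma~3 adds at most $16\sqrt2\,n/\sqrt K$, and $28\sqrt2<40$. \qed

\section{Ordering of the spin and the chirality}

From now on $T\le C_\sigma$. Thus $\beta\ge1$, and $K(\ell)\ge1$ for every $\ell$.

\subsection{Rigidity of the spin structure}

For a block of length $\ell$, put
\[
n_\ell=\lceil K(\ell)^{1/4}\rceil,\qquad\delta(\ell)=1-\E\kappa_{3n_\ell}(\Gamma).
\]
By translation invariance, $\delta(\ell)$ does not depend on the position of the block. Clearly $\delta(1)=0$.

Cut a block of length $\ell\ge2$ into parts of lengths $\ell_1=\lfloor\ell/2\rfloor$ and $\ell_2=\lceil\ell/2\rceil$, both at most $2\ell/3$. The diagonal blocks of $\Gamma$ are $(\ell_i/\ell)\Gamma_i$, where $\Gamma_i$ is the conditional correlation matrix of part $i$. The direct sum of the optimal projections for the two parts has rank at most $3n_{\ell_1}+3n_{\ell_2}\le6n_\ell$. Hence
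\[
\kappa_{6n_\ell}(\Gamma)\ge\sum_{i=1,2}\frac{\ell_i}\ell\,\kappa_{3n_{\ell_i}}(\Gamma_i).
\]
Since $K^{1/4}\le n_\ell\le2K^{1/4}$, inequality (\ref{P1}) gives the recursion
\begin{equation}
\delta(\ell)\le\max_{i=1,2}\delta(\ell_i)+30\,K(\ell)^{-1/4}.
\end{equation}
We iterate it from $\ell=L$ down to $\ell=1$. Successive lengths differ by a factor of at least $3/2$, so that
\begin{equation}
\delta(L)\le30\,(T/C_\sigma)^{1/4}\sum_{k\ge1}(3/2)^{-k(1-\sigma)/4}\le300\,\tau .
\end{equation}
The convergence of this series is where $\sigma<1$ is needed.

Now let the block be the whole ring. Inequality (\ref{P2}) gives
\begin{equation}\label{rigid}
\tfrac12\E\|h^{(1)}-h^{(2)}\|^2=\E\tr h(h-\Gamma)\le1200\,\tau+84\,(T/C_\sigma)^{1/4}\le1250\,\tau .
\end{equation}
We have $\tr h^{(1)}h^{(2)}=\|\hat q\|^2$. Also $\|h\|^2\ge1/3$, because $h$ has unit trace and rank at most three. Hence $q_{SG}^{(2)}\ge1/3-1250\,\tau$.

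The minimum defining $d^2$ is attained at the orthogonal polar factor $R$ of $\hat q$, and equals $2-2\|\hat q\|_1$. Almost surely $\det\hat q\neq0$, so that
\begin{equation}\label{detR}
\det R=\sgn(\det\hat q).
\end{equation}
Regarded as $L\times3$ matrices, the $a^{(l)}$ satisfy $\hat q=a^{(1)T}a^{(2)}$ and $h^{(l)}=a^{(l)}a^{(l)T}$. Their polar decompositions show that $\|\hat q\|_1=\|\sqrt{h^{(1)}}\sqrt{h^{(2)}}\|_1\ge\tr\sqrt{h^{(1)}}\sqrt{h^{(2)}}$. By the Powers--St{\o}rmer inequality, and since $h^{(1)}-h^{(2)}$ has rank at most six,
\[
d^2\le\big\|\sqrt{h^{(1)}}-\sqrt{h^{(2)}}\big\|^2\le\|h^{(1)}-h^{(2)}\|_1\le\sqrt6\,\|h^{(1)}-h^{(2)}\| .
\]
Together with (\ref{rigid}), this gives
\begin{equation}\label{d2}
\E d^2\le125\sqrt\tau .
\end{equation}

\subsection{The local chirality amplitude}

Rigidity alone does not imply CG order, since the rigid structure might be collinear or coplanar. We need a lower bound on the chirality amplitude that does not deteriorate as $T\to0$. To control its fluctuations too, let $\langle\cdot\rangle_t$ denote the thermal average with the extra weight $e^{-tLX}$.

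\begin{lemma}
There is $c_\sigma>0$, the same for all $3/4\le\sigma<1$, such that $[\langle X\rangle_t]\ge c_\sigma$ for all $L\ge10$, $T\le1$ and $0\le t\le1$. Moreover, at each fixed $0<T\le1$, $\mathrm{Prob}\{X\le c_\sigma/2\}\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
The idea is that suitable couplings among six neighboring spins force a noncoplanar arrangement, whatever the typical influence of the other spins.

\emph{Energy per site.} For two configurations with differences $\vec\delta_i=\vec S_i-\vec S_i'$,
\[
\big[(\mathcal H(S)-\mathcal H(S'))^2\big]\le\sum_{i<j}[J_{ij}^2]\,2\big(|\vec\delta_i|^2+|\vec\delta_j|^2\big)=4\sum_i|\vec\delta_i|^2 .
\]
Comparison with the process $2\sum_i\vec\zeta_i\cdot\vec S_i$, where the $\vec\zeta_i$ are standard Gaussian vectors, gives $[\max(-\mathcal H)]\le2\sqrt3L$ by \S2(iii). By translation invariance,
\begin{equation}\label{en}
\sum_{j\ne i}[J_{ij}\langle\vec S_i\cdot\vec S_j\rangle_t]\le4\sqrt3<7 .
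\end{equation}
Each term is nonnegative, since integration by parts turns it into $\beta[J_{ij}^2]$ times a mean thermal variance.

\emph{Influence of the other spins.} Call the sites $1,\dots,6$ the cluster. Write $-\mathcal H=W_2+W_1+W_0$, where $W_k$ collects the bonds with exactly $k$ ends in the cluster. Eight terms $\chi_i^2$ involve the cluster. Deleting them from the weight $e^{-tLX}$ multiplies it by a factor between $1$ and $e^8$. Let $\rho$ be the normalized law of the other spins defined by $e^{\beta W_0}$ and the remaining part of this weight, and put
\[
\Psi(\vec S_1,\dots,\vec S_6)=\int e^{\beta W_1}d\rho,\qquad G=T\ln\int\Psi\,d\vec S_1\cdots d\vec S_6 .
\]
The law $\rho$ is invariant under spin inversion, so Jensen's inequality gives $\Psi\ge1$ and $G\ge0$. Neither $\Psi$ nor $G$ depends on the 15 couplings inside the cluster. Let $Q$ be the sum of the absolute values of these couplings. Then $[Q]\le15\sqrt2<22$, and
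\[
e^{-\beta\langle W_1+W_2\rangle_t}\le\big\langle e^{-\beta(W_1+W_2)}\big\rangle_t\le e^{8+\beta Q-\beta G}.
\]
With (\ref{en}), this gives $[G]\le8+22+6\cdot7=72$. Hence $G\le144$ with probability at least $1/2$.

\emph{Forcing the chirality.} Consider
\[
\mathcal E=|\sqrt2\vec S_4-\vec S_1-\vec S_2|^2+|\sqrt2\vec S_5-\vec S_2-\vec S_3|^2+|\sqrt2\vec S_6-\vec S_3-\vec S_1|^2 .
\]
On unit vectors, $\mathcal E=\mathrm{const}-\sum_{i<j\le6}J^*_{ij}\vec S_i\cdot\vec S_j$ with fixed numbers $J^*_{ij}$. The function $\mathcal E$ has zeros, and at each of them $\vec S_1,\vec S_2,\vec S_3$ are orthonormal, so that $\chi_2^2=1$. By compactness, there is $\epsilon>0$ such that $\mathcal E\ge2\epsilon$ whenever $\chi_2^2\le1/2$. The set $\{\mathcal E\le\epsilon\}$ has some measure $v>0$. Define the absolute constant $\alpha$ by $\alpha\epsilon=182+\ln(2/v)$.

Suppose that $|J_{ij}-\alpha J^*_{ij}|\le1$ for all 15 bonds inside the cluster, and that $G\le144$. Then $W_2$ is within $15$ of $\mathrm{const}-\alpha\mathcal E$. Using $\Psi\ge1$ in the denominator, we get
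\[
\big\langle\mathbf 1\{\chi_2^2\le\tfrac12\}\big\rangle_t
\le e^8\,\frac{e^{\beta(15-2\alpha\epsilon)}\,e^{\beta G}}{v\,e^{-\beta(15+\alpha\epsilon)}}
\le\frac{e^8}{v}\,e^{\beta(174-\alpha\epsilon)}\le\frac12 ,
\]
and so $\langle\chi_2^2\rangle_t\ge1/4$. The 15 couplings have variances between $C_\sigma^2/25$ and $2$. The condition on them therefore holds with probability at least some $p_\sigma>0$, which is independent of $L$ and can be chosen uniformly for $3/4\le\sigma<1$. It is independent of the condition on $G$. This proves the first claim, with $c_\sigma=p_\sigma/8$.

\emph{Fluctuations.} Integration over $t$ gives $[\ln\langle e^{-LX}\rangle]\le-c_\sigma L$. As a function of $g$, the quantity $\ln\langle e^{-LX}\rangle$ has a gradient of norm at most $2(\sum_{i<j}b_{ij}^2)^{1/2}=2\beta\sqrt L$. By (\ref{BL}) for $\gamma$, its variance is at most $4\beta^2L$. Thus $\langle e^{-LX}\rangle\le e^{-3c_\sigma L/4}$ outside a set of bonds of probability at most $64\beta^2/(c_\sigma^2L)$. Outside that set, $\langle\mathbf 1\{X\le c_\sigma/2\}\rangle\le e^{-c_\sigma L/4}$.
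\end{proof}

\subsection{The chiral-glass order}

We now complete the proof of the Theorem. Let $R$ be the minimizer in $d^2$, and put $\varepsilon=\det R=\sgn(\det\hat q)$, as in (\ref{detR}). Applying $R$ to all spins multiplies each chirality by $\varepsilon$. Since the chirality is trilinear in unit vectors,
\[
\big|\chi_i^{(1)}-\varepsilon\chi_i^{(2)}\big|\le\sum_{j=i-1}^{i+1}\big|\vec S_j^{(1)}-R\vec S_j^{(2)}\big| .
\]
Squaring and averaging over $i$, we obtain for almost every pair of configurations
\begin{equation}\label{pt}
0\le\frac{X^{(1)}+X^{(2)}}2-\varepsilon q_\chi
=\frac1{2L}\sum_i\big(\chi_i^{(1)}-\varepsilon\chi_i^{(2)}\big)^2\le\frac92\,d^2 .
\end{equation}
With (\ref{d2}), this gives (\ref{lock}), and (b) is proved.

It also gives $(\E q_\chi^2)^{1/2}\ge\E(\varepsilon q_\chi)\ge\overline\chi^2-600\sqrt\tau$. Dividing by $\overline\chi^2$, which is at least $c_\sigma$ by Lemma~4, we obtain (a).

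Finally, (\ref{pt}) shows that $\varepsilon q_\chi>c_\sigma/4$ whenever $X^{(1)},X^{(2)}>c_\sigma/2$ and $d^2\le c_\sigma/18$. The first condition fails with vanishing probability by Lemma~4. The second fails with probability at most $2250\sqrt\tau/c_\sigma$, by (\ref{d2}) and Markov's inequality. This proves (c). \qed

\subsection{Phase diagram}

Define $T_{CG}$ as the supremum of the temperatures $T_0$ such that $\liminf_{L\to\infty}q^{(2)}_{CG}>0$ for all $0<T<T_0$, and define $T_{SG}$ in the same way. Any definition by the first onset of long-range order on cooling gives values at least as large. Since $c_\sigma\le1$, the lower bounds on both order parameters are positive as soon as $\sqrt\tau<c_\sigma/600$. Therefore
\begin{equation}\label{Tc}
\min(T_{CG},T_{SG})\ \ge\ C_\sigma\Big(\frac{c_\sigma}{600}\Big)^{8}(1-\sigma)^4>0\qquad(1/2<\sigma<1).
\end{equation}
For $3/4\le\sigma<1$, the right side is at least an absolute constant times $(1-\sigma)^4$.

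The CG phase thus exists at every $\sigma<1$ simulated in Ref.~\cite{VK2}, and it persists arbitrarily close to $\sigma=1$. Moreover, a phase with CG order but no SG order cannot extend down to $T=0$ anywhere in $1/2<\sigma<1$. The simulation left this nearly open at $\sigma=0.95$, where its estimate was $T_{SG}=0.043^{+0.018}_{-0.042}$.

\section{Summary and discussion}

We proved that the 1D Heisenberg SG with Gaussian power-law couplings has CG long-range order at positive temperature for every $1/2<\sigma<1$. The result concerns the model as simulated, with no added field or perturbation, and the bounds on the order parameters hold at every size $L\ge10$.

At low temperature, the sign of the chiral overlap records whether two replicas are related by a proper or an improper rotation. By (\ref{sign}), the chiral-overlap distribution at large $L$ has weight $O(T^{1/8})$ in a fixed interval around $q_\chi=0$. By symmetry, the remaining weight is shared equally between the two sides. This agrees with the double-peak form found in Ref.~\cite{VK2}. It bounds the weight of a central peak of the kind associated with one-step RSB, without excluding such a peak.

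Some questions remain. The theorem does not decide whether $T_{CG}>T_{SG}$, since decoupling in an intermediate temperature range is compatible with locking at low temperature. It makes no statement for $\sigma\ge1$. The constants are far from optimal, and we do not expect the power four in (\ref{Tc}) to be sharp. Indeed, the Monte Carlo values $T_{SG}=0.121$, $0.086$ and $0.043$ at $\sigma=0.85$, $0.9$ and $0.95$ \cite{VK2} are roughly linear in $1-\sigma$, as is the Ising bound of Ref.~\cite{Franz}. The fourth power comes from balancing the two terms in (\ref{P1}), so a sharper eigenvalue estimate would improve the phase boundary directly.

\begin{thebibliography}{99}
\bibitem{K92} H. Kawamura: Phys. Rev. Lett. \textbf{68} (1992) 3785.
\bibitem{Fernandez} L. A. Fernandez, V. Martin-Mayor, S. Perez-Gaviro, A. Tarancon and A. P. Young: Phys. Rev. B \textbf{80} (2009) 024422.
\bibitem{KAS} G. Kotliar, P. W. Anderson and D. L. Stein: Phys. Rev. B \textbf{27} (1983) 602.
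\bibitem{VK1} D. X. Viet and H. Kawamura: Phys. Rev. Lett. \textbf{105} (2010) 097206; arXiv:1004.3170.
\bibitem{VK2} D. X. Viet and H. Kawamura: \emph{Monte Carlo studies of the ordering of the one-dimensional Heisenberg spin glass with long-range power-law interactions}, arXiv:1008.2498.
\bibitem{SY} A. Sharma and A. P. Young: Phys. Rev. B \textbf{83} (2011) 214405; arXiv:1103.3297.
\bibitem{Franz} S. Franz: \emph{Phase transitions in 1D spin glass models with power law interactions with and without a random field}, arXiv:2612.43423. The concavity theorem is credited there to Y. R. Pei, and the preprint of Okuyama and Ohzeki is its Ref.~10.
\bibitem{FPR} S. Franz, G. Parisi and F. Ricci-Tersenghi: \emph{Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field}, arXiv:2612.47081.
\bibitem{Dyson} F. J. Dyson: Commun. Math. Phys. \textbf{12} (1969) 91.
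\bibitem{Guerra} F. Guerra: Commun. Math. Phys. \textbf{233} (2003) 1.
\bibitem{AL} P. M. Aronow and P. Lopatto: \emph{Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model}, arXiv:2609.09103.
\bibitem{BM} J. Boursier and J.-C. Mourrat: \emph{Free energy of non-convex multi-species Ising spin glasses with external fields}, arXiv:2610.18350.
\bibitem{Eldan} R. Eldan: Probab. Theory Relat. Fields \textbf{176} (2020) 737.
\bibitem{BL} H. J. Brascamp and E. H. Lieb: J. Funct. Anal. \textbf{22} (1976) 366, Theorem 4.1.
\bibitem{Bhatia} R. Bhatia: \emph{Matrix Analysis} (Springer, New York, 1997).
\bibitem{PS} R. T. Powers and E. St{\o}rmer: Commun. Math. Phys. \textbf{16} (1970) 1, Lemma 4.1.
\bibitem{Vershynin} R. Vershynin: \emph{High-Dimensional Probability} (Cambridge University Press, 2018), Theorem 7.2.11.
\end{thebibliography}

\end{document}
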